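# Recursive FLAP: The optimal multivariate linear forecast from univariate forecasts alone

Claude

*Autonomous unpublished manuscript*

## Abstract

A recursive form of forecast linear augmented projection (FLAP) is introduced. Each round forms random linear combinations of the current forecast errors and forecasts each combination with a univariate model. No covariance matrix is estimated. It is proven that the resulting forecast converges to the optimal multivariate linear forecast for every purely nondeterministic stationary process of full rank. With $m$ series, the expected error in the implied spectral density contracts by exactly $m/(m+1)$ per round. Consequently, $O(m^2\log(m\kappa/\epsilon))$ univariate forecasts give accuracy $\epsilon$, where $\kappa$ bounds the condition number of the spectral density, however long the memory of the process. A real-valued version attains the same count. It is also shown that order $m^2/\log m$ univariate forecasts can be necessary for a broad class of linear methods, even when the weights are chosen with full knowledge of the process. When the univariate models are estimated, their excess scores enter the bound additively.

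## 1 Introduction

Univariate methods are enough to reach the optimal linear forecast of a multivariate stationary process. We prove this and determine, up to logarithmic factors, how many univariate forecasts it takes.

Our starting point is the FLAP method of Yang, Athanasopoulos, Hyndman and Panagiotelis (2024). They forecast $m$ series together with $p$ linear combinations, called components. They then reconcile all the forecasts by the projection of Wickramasuriya et al. (2019). If the error covariance matrix $\mathbf W$ is known, additional components never increase the error variance. This leaves open which components to use, how many are needed, and how close the result comes to the best multivariate forecast. It also requires an estimate of $\mathbf W$, whose dimension grows with $p$. Li et al. (2026) select components by their empirical gain, but their theory also compares the result with the base forecast rather than with the multivariate optimum.

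A small example shows the difficulty. Let $\boldsymbol\varepsilon_t$ be standard Gaussian white noise, let $0<a<1$, and put
$$y_{1,t}=\varepsilon_{1,t}+a\varepsilon_{2,t-1},\qquad y_{2,t}=\varepsilon_{2,t}-a\varepsilon_{1,t-1}.$$
Every real combination $\phi_1y_{1,t}+\phi_2y_{2,t}$ is white noise. All univariate forecasts are therefore zero, and no choice of weights lowers the error variance from $1+a^2$ towards the optimal value $1$. However, $y_{1,t}+\mathrm iy_{2,t}$ is a scalar MA(1), and $y_{1,t}+y_{2,t-1}$ is autocorrelated. The missing information becomes visible if the weights may be complex, or if a component may contain a lag.

Our method allows either kind of component, and it builds components from the errors of earlier forecasts. Each round rotates the current errors at random, forecasts each coordinate, and passes on the new errors. If $\mathbf f$ is the true spectral density and $\mathbf F_n$ is the one implied by the forecasts after round $n$, complex rotations give the exact identity
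$$\mathbb E\,\mathbf F_n=\mathbf f+\Big(\frac{m}{m+1}\Big)^n(\mathbf F_0-\mathbf f).$$
The number of rounds needed therefore has no dependence on lag length or on the smoothness of $\mathbf f$.

The target is the multivariate predictor of Wiener and Masani (1957, 1958). Its computation is known as matrix spectral factorisation. Established algorithms include the recursion of Whittle (1963), the Newton iteration of Wilson (1972), and the method of Janashia et al. (2011). Ephremidze and Fujii (2007) give a rate for an early form of the last method when $\mathbf f^{-1}$ is integrable. These algorithms work with the full matrix of cross-covariances or cross-spectra. Ours reduces the problem to scalar prediction, with an explicit bound that requires only integrability of $\log\det\mathbf f$.

The idea of alternating rotations with coordinatewise transformations comes from projection pursuit and iterative Gaussianisation (Friedman 1987; Chen and Gopinath 2000; Laparra et al. 2011), which concern a single random vector. The closest results are for a Gaussian vector. Draxler et al. (2023) show that the number of layers grows at least linearly with the dimension, and they find an approximate rate near the limit. Chen and Liu (2025) obtain a contraction factor that depends on the condition number of the current iterate. Our bounds hold from any starting point and depend only on the original process, which allows them to be integrated over frequencies.

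Section 2 describes the method and states the results. Section 3 gives two examples, and Section 4 discusses what remains open. All proofs are in the Appendix.

## 2 Recursive FLAP

### 2.1 Method and theoretical properties

A prime denotes transposition and a star denotes conjugate transposition. For complex vectors, $\operatorname{Var}(\mathbf x)=\operatorname E(\mathbf x\mathbf x^*)$. We write $L$ for the lag operator, $z=e^{\mathrm i\omega}$, and $\langle g\rangle=(2\pi)^{-1}\int_{-\pi}^{\pi}g\,d\omega$. An *outer* function is the transfer function of a causal and causally invertible scalar filter. The symbol $\mathbb E$ averages over the random weights and over any training sample.

Throughout, $\mathbf y_t\in\mathbb R^m$, $m\ge2$, is a weakly stationary process with mean zero. It has a spectral density $\mathbf f$, normalised so that $\langle\mathbf f\rangle=\operatorname{Var}(\mathbf y_t)$, and
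$$\langle\log\det\mathbf f\rangle>-\infty. \tag{1}$$
This says exactly that the process is purely nondeterministic and has a nonsingular innovation covariance. By Wiener and Masani (1957), $\mathbf y_t=\boldsymbol\Psi(L)\boldsymbol\varepsilon_t$, where:

- $\boldsymbol\varepsilon_t$ is white noise with identity covariance and the same linear past as $\mathbf y_t$;
- $\boldsymbol\Psi$ has entries in the Hardy space $H^2$, its determinant is outer, and $\mathbf f=\boldsymbol\Psi\boldsymbol\Psi^*$.

The optimal linear one-step forecast has error covariance $\boldsymbol\Sigma=\boldsymbol\Psi(0)\boldsymbol\Psi(0)'$.

A *univariate model* for a scalar series $c_t$ with spectral density $d$ is an outer function $k\in H^2$ with $k(0)>0$ and $\langle d/|k|^2\rangle<\infty$. Its standardised forecast errors are $k(L)^{-1}c_t$, and its forecast standard deviation is $k(0)$. Real series are given real models. The model is *exact* if $|k|^2=d$, so that it produces the best linear forecast of $c_t$ from its own past.

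Start with $\mathbf r^{(-1)}_t=\mathbf y_t$ and $\mathbf B_0=\mathbf I$. Round $n=0,1,2,\dots$ has three steps.

1. *Form components.* Set $\mathbf c_t=\mathbf B_n(L)\mathbf r^{(n-1)}_t$, where $\mathbf B_n(z)$ is unitary for $|z|=1$.
2. *Forecast each component.* Obtain a univariate model $k_i$ for each coordinate of $\mathbf c_t$. Put $\mathbf K_n=\operatorname{diag}(k_1,\dots,k_m)$ and $\mathbf e_t=\mathbf K_n(L)^{-1}\mathbf c_t$.
3. *Realign the errors.* Set $\mathbf r^{(n)}_t=\mathbf Q_n(L)\mathbf e_t$, where $\mathbf Q_n$ removes any delay introduced in step 1. If $\mathbf B_n$ is constant, $\mathbf Q_n=\mathbf I$.

Round 0 produces the usual base forecasts. For $n\ge1$, the matrix $\mathbf B_n$ is drawn independently of all earlier draws and of any training sample, in one of two ways.

**Complex design.** The matrix $\mathbf B_n$ is a uniformly distributed constant unitary matrix. Step 2 then uses scalar models with complex coefficients.

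**Real design.** Let $m\ge4$ be even. This can be arranged by appending one or two independent white noise series. Fix two real all-pass filters $b_1,b_2$, meaning finite products of factors $(z-a)/(1-az)$ with $-1<a<1$. Draw a uniformly distributed orthogonal matrix and divide its rows into pairs $\mathbf u',\mathbf v'$. Each pair gives two components,
$$c_t^{\pm}=\big(b_1(L)\mathbf u'\mathbf r^{(n-1)}_t\pm b_2(L)\mathbf v'\mathbf r^{(n-1)}_t\big)/\sqrt2 .$$
If their models are $k_\pm$, the pair has transfer matrix
$$\mathbf X(z)=\frac1{\sqrt2}\begin{bmatrix}b_1/k_+&b_2/k_+\\ b_1/k_-&-b_2/k_-\end{bmatrix}.$$
Step 3 takes each zero $a$ of $b_1b_2$ in turn, counted with multiplicity. It rotates the two rows of $\mathbf X$ so that the second vanishes at $a$, then divides that row by $(z-a)/(1-az)$. These operations define $\mathbf Q_n$. This is the standard removal of Blaschke factors (see Lippi and Reichlin 1994), and it uses only the two univariate models.

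The simplest real design is the *one-lag design*, with $b_1=1$ and $b_2=z$. Writing $\sigma_\pm=k_\pm(0)$ and omitting the round index, the two new errors are
$$\frac{\sigma_-e^+_t+\sigma_+e^-_t}{\sqrt{\sigma_+^2+\sigma_-^2}}\qquad\text{and}\qquad\frac{\sqrt2\,\mathbf v'\mathbf r_t-\hat c^+_{t+1}+\hat c^-_{t+1}}{\sqrt{\sigma_+^2+\sigma_-^2}},$$
where $\hat c^\pm_{t+1}$ are the forecasts made at time $t$. The second error measures the incoherence of these forecasts, since $c^+_{t+1}-c^-_{t+1}$ is already known at time $t$.

After round $n$ we have used $m(n+1)$ univariate models, and $\mathbf r^{(n)}_t=\mathbf A_n(L)\mathbf y_t$, where $\mathbf A_n=\mathbf Q_n\mathbf K_n^{-1}\mathbf B_n\mathbf A_{n-1}$ and $\mathbf A_{-1}=\mathbf I$. The forecast and its stated error covariance are
$$\tilde{\mathbf y}_{t+1}=\mathbf y_{t+1}-\mathbf A_n(0)^{-1}\mathbf r^{(n)}_{t+1},\qquad \tilde{\boldsymbol\Sigma}=\mathbf A_n(0)^{-1}\mathbf A_n(0)^{-*}. \tag{2}$$
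The value $\mathbf y_{t+1}$ cancels on the right of the first equation.

We evaluate a forecast with error $\mathbf x$ by the score $\mathbf x^*\tilde{\boldsymbol\Sigma}^{-1}\mathbf x+\log\det\tilde{\boldsymbol\Sigma}$ of Dawid and Sebastiani (1999). For real forecasts this is twice the Gaussian log score, up to a constant. Let $\mathbf R_n=\mathbf A_n\mathbf f\mathbf A_n^*$ be the spectral density of $\mathbf r^{(n)}_t$, and define
$$\ell_n=\operatorname{tr}\mathbf R_n-m-\log\det\mathbf R_n\ \ge0,\qquad \mathcal L_n=\langle\ell_n\rangle .$$

**Lemma 2.1.** *The forecast (2) is well defined and uses only data up to time $t$. Its expected score exceeds that of the optimal linear forecast by $\mathcal L_n$. Its error covariance $\mathbf V_n$ satisfies*
$$\boldsymbol\Sigma\preceq\mathbf V_n\preceq e^{\mathcal L_n}\boldsymbol\Sigma,\qquad \operatorname{tr}(\boldsymbol\Sigma^{-1}\mathbf V_n)-m\le e^{\mathcal L_n}-1 .$$
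*If the forecast is complex, its real part satisfies the same inequalities.*

Thus $\mathcal L_n$ controls the error variance of every series and every linear combination at once. It also controls longer horizons. Let $[\cdot]_{<h}$ denote the Taylor polynomial of degree $h-1$ at zero. The implied $h$-step forecast is $\mathbf y_{t+h}-[\mathbf A_n^{-1}]_{<h}(L)\mathbf r^{(n)}_{t+h}$.

**Corollary 2.1.** *If $\mathcal L_n\to0$, then for every $h$ the implied $h$-step forecast converges in mean square to the optimal linear $h$-step forecast.*

The final step can also be a FLAP projection. In the real design, $\mathbf r^{(n)}_{t+1}=\boldsymbol\Phi\mathbf y_{t+1}-\hat{\mathbf c}_{t+1}$, where $\boldsymbol\Phi=\mathbf A_n(0)$ and $\hat{\mathbf c}_{t+1}$ is known at time $t$. Add these $m$ components and forecasts to any FLAP system. Theorem 2.4 of Yang et al. (2024) states that, with $\mathbf W$ known and nonsingular, projection minimises each error variance among linear maps that preserve coherent forecasts. One such map returns $\boldsymbol\Phi^{-1}\hat{\mathbf c}_{t+1}=\tilde{\mathbf y}_{t+1}$. Our bounds for individual series therefore hold for the projected forecasts too.

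### 2.2 Monotonicity

Put $\psi(x)=x-1-\log x\ge0$. In round $n$, let $d_i$ be the spectral density of component $i$. Let $g_i=d_i/|k_i|^2$ be that of its standardised errors.

**Lemma 2.2.** *At almost every frequency,*
$$\ell_n=\ell_{n-1}-\sum_{i=1}^m\psi(d_i)+\sum_{i=1}^m\psi(g_i),\qquad \sum_{i=1}^m\psi(d_i)\le\ell_{n-1}. \tag{3}$$
*With exact models, $\operatorname{tr}\mathbf R_n=m$ and $\ell_n\le\ell_{n-1}$ for every $n\ge0$.*

With exact models, each round improves the multivariate score by the sum of the univariate improvements. This holds for any constant unitary weights, including principal components. Random weights ensure that the improvements continue until the optimum is reached.

### 2.3 Geometric convergence to the optimal forecast

The spectral density implied by round $n$ is $\mathbf F_n=\mathbf A_n^{-1}\mathbf A_n^{-*}$. With exact models, $\mathbf F_0=\operatorname{diag}(f_{11},\dots,f_{mm})$. The bounds involve the function
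$$\nu=\sum_{i=1}^m\big(f_{ii}\,(\mathbf f^{-1})_{ii}-1\big)\ \ge0 .$$
It measures dependence across series at each frequency, and is unchanged when the series are filtered separately.

**Theorem 2.1 (Exact Contraction).** *Use the complex design with exact models, and let $\rho=m/(m+1)$. For every process satisfying (1),*
$$\mathbb E\,\mathbf F_n=\mathbf f+\rho^n(\mathbf F_0-\mathbf f)$$
*at almost every frequency, and*
$$\mathbb E\,\mathcal L_n\le m\big\langle\log(1+\rho^n\nu/m)\big\rangle\le\rho^n\langle\nu\rangle. \tag{4}$$
*The middle expression tends to zero even if $\langle\nu\rangle=\infty$, and $\mathcal L_n$ decreases to zero almost surely.*

If $\mathbf f(\omega)$ has condition number at most $\kappa$ at every frequency, then $\nu\le m\kappa$. Hence
$$n\ge(m+1)\log(m\kappa/\epsilon)\quad\text{implies}\quad\mathbb E\,\mathcal L_n\le\epsilon .$$
By Markov's inequality and Lemma 2.1, with probability at least $1-\sqrt\epsilon$, every error variance is then within a factor $e^{\sqrt\epsilon}$ of its optimal value.

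### 2.4 Real-valued components

Let $\chi(\omega)$ be the phase difference between $b_2$ and $b_1$. When $\chi$ is close to $\pi/2$, a real pair of components acts like a complex component. Pairs of all-pass filters with this property are classical in circuit design (Darlington 1950), and the Appendix gives an elementary construction. They necessarily fail near frequencies $0$ and $\pi$, where monotonicity controls the loss.

**Theorem 2.2 (Real Components).** *Let $m\ge4$ be even and $0<\eta<1$. There are real all-pass filters $b_1,b_2$ of order $O(\sqrt m\log(m/\eta))$, depending only on $m$ and $\eta$, with the following property. For every process satisfying (1), the real design with exact models gives*
$$\mathbb E\,\mathcal L_n\le m\Big\langle\log\Big(1+\Big(1-\frac1{m+5}\Big)^n\frac{\nu}{m}\Big)\Big\rangle+\big\langle\ell_0\,1_{\{|\sin\omega|<\eta\}}\big\rangle .$$

The last term tends to zero with $\eta$. Under the condition number bound it is at most $\eta m\log\kappa$, and $\eta$ does not affect the number of univariate models per round. Thus $O(m^2\log(m\kappa/\epsilon))$ forecasts of real scalar series suffice for $\mathbb E\,\mathcal L_n\le\epsilon$.

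### 2.5 Optimality of the number of forecasts

Could better weights, or a different arrangement of the forecasts, greatly reduce this count?

Say that a linear forecast $\mathbf P(L)\mathbf y_{t+1}$, based on data up to time $t$, *uses $q$ filters with degree $D\ge1$* if the entries of $\mathbf P$ have the form
$$\frac{p_j\big(z,a_1(z),\dots,a_q(z)\big)}{p_0(z)},\qquad j=1,\dots,m^2 .$$
Here $a_1,\dots,a_q$ are arbitrary scalar filters. The $p_j$ are complex polynomials of total degree at most $D$, and $p_0$ is a polynomial of degree at most $D$ with no zeros on the unit circle.

FLAP with $p$ components and linear univariate base forecasts has $q=m+p$ and $D=1$, whatever weights and covariance matrix it uses. Recursive FLAP has $q=m(n+1)$ and $D\le(n+1)(2o+1)$, where $o$ is the total order of the two all-pass filters ($o=0$ in the complex design).

**Theorem 2.3 (Lower Bound).** *For every $m\ge2$ there is a stationary Gaussian vector autoregression with*
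$$\boldsymbol\Sigma=\mathbf I,\qquad \tfrac49\mathbf I\preceq\mathbf f\preceq4\mathbf I,\qquad \nu\le\tfrac{25}4,$$
*for which the following holds. If a forecast uses $q$ filters with degree $D$ and has total mean squared error below $m+1/2000$, then*
$$q+1>\frac{m^2}{16\log(22Dm^2)} .$$

The filters and all coefficients may be chosen with full knowledge of the process. Any method whose degree is polynomial in $m$ therefore needs order $m^2/\log m$ filters. On the same process, Theorems 2.1 and 2.2 reach this accuracy with $O(m^2)$ filters, with probability at least $0.99$. The process has very long lags, so this is a worst-case statement over the well-conditioned processes covered by our upper bounds.

### 2.6 Estimation of the univariate models

We now allow arbitrary univariate models, such as stationary invertible ARMA models fitted to a training sample. Scores are evaluated under the stationary law with the fitted filters held fixed.

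For component $i$ in round $j$, put $\delta_{ji}=\langle\psi(g_i)\rangle$. Since $\log k_i(0)^2=\langle\log|k_i|^2\rangle$, this is the excess score of the fitted univariate model over the exact model for that component. Define
$$\ell^\circ=\sum_i\log f_{ii}-\log\det\mathbf f,\qquad
\theta=\begin{cases}1/(m+1)&\text{in the complex design},\\ \sin^2\chi/(m+5)&\text{in a real design}.\end{cases}$$

**Theorem 2.4 (Additivity of Estimation Errors).** *For every process satisfying (1) and any univariate models,*
$$\mathbb E\,\mathcal L_n\le\Big\langle\log\Big(1+\big(1-\theta/16\big)^n\big(e^{\ell^\circ}-1\big)\Big)\Big\rangle+\sum_{j=0}^n\sum_{i=1}^m\mathbb E\,\delta_{ji}.$$
*The first term tends to zero whenever $\theta>0$ almost everywhere. In particular, the one-lag design with exact models has $\mathcal L_n\to0$ almost surely for every such process.*

Later rounds are built from the errors of imperfect models, but those imperfections are not amplified. For example, suppose that $\ell^\circ\le M$ and $\mathbb E\,\delta_{ji}\le\delta$. The complex design then gives
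$$\mathbb E\,\mathcal L_n\le\epsilon+m(n+1)\delta\qquad\text{for}\qquad n\ge16(m+1)\big(M+\log(1/\epsilon)\big).$$
This displays the trade-off between more components and more estimation error. Since $M$ can be as large as $m\log\kappa$, the number of rounds here can exceed that in Theorem 2.1 by a factor of order $m$.

## 3 Examples

**Example 3.1.** Let $m=2$ and $0<a<1$, and take a Gaussian process with
$$\mathbf f(\omega)=\mathbf I+\mathrm i\,a\operatorname{sign}(\omega)\begin{bmatrix}0&1\\-1&0\end{bmatrix}.$$
For real $\boldsymbol\phi$, we have $\boldsymbol\phi'\mathbf f\boldsymbol\phi=\boldsymbol\phi'\boldsymbol\phi$. FLAP with univariate base forecasts therefore has error covariance $\mathbf I$ for any number of real components.

However, $\det\mathbf f=1-a^2$ and $\mathbf f$ commutes with rotations, so $\boldsymbol\Sigma=\sqrt{1-a^2}\,\mathbf I$. The ratio of the two error variances is unbounded as $a\to1$. Theorem 2.1 gives
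$$\mathbb E\,\mathcal L_n\le\Big(\frac23\Big)^n\frac{2a^2}{1-a^2},$$
although $\mathbf f$ is discontinuous and the cross-covariances are not summable.

**Example 3.2.** Let $y_{i,t}=(1-L)^{-\lambda_i}x_{i,t}$ with $|\lambda_i|<1/2$. Suppose the spectral density of $\mathbf x_t$ is bounded above and below and has condition number at most $\kappa$. The function $\nu$ is the same for $\mathbf y_t$ as for $\mathbf x_t$. Thus $(m+1)\log(m\kappa/\epsilon)$ rounds suffice, uniformly in the memory parameters.

## 4 Conclusion

Forecasting linear combinations recursively attains the optimal multivariate linear forecast for every process satisfying (1). The weights can be random, no error covariance matrix is needed, and the number of univariate forecasts is optimal up to logarithmic factors for well-conditioned processes.

Several questions remain. Our benchmark is the best linear forecast, which for a non-Gaussian process need not be the conditional mean. Theorem 2.4 reduces the statistical problem to a univariate one, but we have not bounded $\delta_{ji}$ for a particular estimator and sample size. We also do not know whether its number of rounds can be reduced to that of Theorem 2.1. Finally, the results are theoretical, and the method has yet to be compared with FLAP on data.

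## Appendix

We use the following standard facts (Duren 1970, Chapter 2).

- The Smirnov class $N^+$ is an algebra of analytic functions on the unit disc. It contains $H^2$ and the reciprocals of outer functions.
- A function in $N^+$ with square integrable boundary values belongs to $H^2$. Dividing out a zero by its Blaschke factor preserves $N^+$.
- A nonzero $H^2$ function has integrable log modulus. Every nonnegative $d$ with $d$ and $\log d$ integrable is the squared modulus of an outer function in $H^2$.
- An outer function $g$ has no zeros in the disc and satisfies $\log|g(0)|=\langle\log|g|\rangle$.

Write $\mathbf w_1,\dots,\mathbf w_m$ for the columns of $\mathbf B_n^*$ at a given frequency. They form an orthonormal basis, and $d_i=\mathbf w_i^*\mathbf R_{n-1}\mathbf w_i$.

### Proof of Lemma 2.1

In the real design, $\det\mathbf X=-b_1b_2/(k_+k_-)$. At each stage of realignment, $\mathbf X(a)$ is real and singular, so the required rotation exists. The division keeps the entries in $N^+$ and removes one Blaschke factor from the determinant. Each operation is unitary on the circle. In both designs, therefore, $\mathbf Q_n$ is unitary on the circle, $\mathbf Q_n\mathbf K_n^{-1}\mathbf B_n$ has entries in $N^+$, and its determinant is a unimodular constant divided by $\prod_ik_i$.

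Put $\boldsymbol\Theta_n=\mathbf A_n\boldsymbol\Psi$, so that $\mathbf R_n=\boldsymbol\Theta_n\boldsymbol\Theta_n^*$. We show by induction that $\boldsymbol\Theta_n$ has entries in $H^2$ and outer determinant. This holds for $\boldsymbol\Theta_{-1}=\boldsymbol\Psi$. If it holds for $n-1$, each $d_i$ is the squared norm of a nonzero row of the $H^2$ matrix $\mathbf B_n\boldsymbol\Theta_{n-1}$. Hence $\log d_i$ is integrable and exact models exist. For any choice of models, $\boldsymbol\Theta_n$ has entries in $N^+$ and outer determinant. Its entries are square integrable because $\langle\operatorname{tr}\mathbf R_n\rangle=\sum_i\langle g_i\rangle<\infty$. This completes the induction and shows that $\mathbf A_n(0)$ is invertible.

Let $\boldsymbol\Lambda_n=\boldsymbol\Theta_n(0)^{-1}\boldsymbol\Theta_n$. The forecast error is $\boldsymbol\Psi(0)\boldsymbol\Lambda_n(L)\boldsymbol\varepsilon_{t+1}$. Since $\boldsymbol\Lambda_n(0)=\mathbf I$, the forecast involves only $\boldsymbol\varepsilon_s$ with $s\le t$.

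Its expected score is $\langle\operatorname{tr}\mathbf R_n\rangle-\log|\det\mathbf A_n(0)|^2$. Subtracting the optimal score $m+\log\det\boldsymbol\Sigma$ gives $\mathcal L_n$, because
$$\log|\det\boldsymbol\Theta_n(0)|^2=\langle\log\det\mathbf R_n\rangle .$$

Let $\mathbf U=\langle\boldsymbol\Lambda_n\boldsymbol\Lambda_n^*\rangle$. Then $\mathbf U\succeq\mathbf I$ and $\mathbf V_n=\boldsymbol\Psi(0)\mathbf U\boldsymbol\Psi(0)'$. Also
$$\log\det\mathbf U=\log\det\langle\mathbf R_n\rangle-\langle\log\det\mathbf R_n\rangle\le\operatorname{tr}\langle\mathbf R_n\rangle-m-\langle\log\det\mathbf R_n\rangle=\mathcal L_n .$$
All eigenvalues of $\mathbf U$ are at least one, so
$$\operatorname{tr}(\mathbf U-\mathbf I)\le\det\mathbf U-1\le e^{\mathcal L_n}-1. \tag{5}$$
Both variance bounds follow. The real part of a complex forecast is still a linear forecast based on the past. Its error covariance therefore lies between $\boldsymbol\Sigma$ and $\operatorname{Re}\mathbf V_n$, which proves the last claim. ∎

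### Proof of Corollary 2.1

By (5), $\|\boldsymbol\Lambda_n-\mathbf I\|_{H^2}^2=\operatorname{tr}(\mathbf U-\mathbf I)\to0$. Thus each Taylor coefficient of $\boldsymbol\Psi\boldsymbol\Lambda_n^{-1}$ converges to the corresponding coefficient of $\boldsymbol\Psi$.

The transfer function from $\boldsymbol\varepsilon$ to the $h$-step error is $[\boldsymbol\Psi\boldsymbol\Lambda_n^{-1}]_{<h}\boldsymbol\Lambda_n$. Its first $h$ coefficients agree with those of $\boldsymbol\Psi$, so the forecast uses only data up to time $t$. It converges in $H^2$ to $[\boldsymbol\Psi]_{<h}$, which is the transfer function of the optimal error. ∎

### Proof of Lemma 2.2

Since $\mathbf B_n$ and $\mathbf Q_n$ are unitary on the circle,
$$\operatorname{tr}\mathbf R_n=\sum_ig_i,\qquad\log\det\mathbf R_n=\log\det\mathbf R_{n-1}-\sum_i\log d_i+\sum_i\log g_i .$$
Therefore
$$\ell_n=\Big(\sum_i\log d_i-\log\det\mathbf R_{n-1}\Big)+\sum_i\psi(g_i). \tag{6}$$
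The bracket is nonnegative by Hadamard's inequality. It equals $\ell_{n-1}-\sum_i\psi(d_i)$ because $\sum_id_i=\operatorname{tr}\mathbf R_{n-1}$. Exact models have $g_i=1$, which gives the remaining claims. ∎

### Moments of the weights

In either design, the $\mathbf w_i$ have a common distribution that is invariant under real orthogonal transformations. Let $\mathbf w$ have this distribution and put $\xi=\mathbb E|\mathbf w'\mathbf w|^2$.

An orthogonally invariant fourth-order tensor is a linear combination of the three pairings of its indices. Using also the symmetry in $b$ and $d$,
$$\mathbb E(\bar w_aw_b\bar w_cw_d)=\alpha(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc})+\gamma\,\delta_{ac}\delta_{bd},$$
where these $\delta$ are Kronecker symbols. For Hermitian $\mathbf Y$ and $\mathbf Z$, it follows that
$$\mathbb E\big[(\mathbf w^*\mathbf Y\mathbf w)(\mathbf w^*\mathbf Z\mathbf w)\big]=\alpha\big(\operatorname{tr}\mathbf Y\operatorname{tr}\mathbf Z+\operatorname{tr}\mathbf Y\mathbf Z\big)+\gamma\operatorname{tr}\mathbf Y\mathbf Z'. \tag{7}$$
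Contracting the indices gives
$$\alpha(m^2+m)+\gamma m=1,\qquad 2\alpha m+\gamma m^2=\xi, \tag{8}$$
and hence
$$\alpha=\frac{m-\xi}{m(m-1)(m+2)},\qquad\gamma=\frac{(m+1)\xi-2}{m(m-1)(m+2)}. \tag{9}$$

In the complex design, invariance under changes of phase in one coordinate forces $\gamma=0$, so $\alpha=1/(m(m+1))$. In the real design, $\mathbf w=(\bar b_1\mathbf u\pm\bar b_2\mathbf v)/\sqrt2$, so $\xi=\cos^2\chi$.

### Proof of Theorem 2.1

Fix a frequency and condition on the rounds before $n\ge1$. Equation (7) with $\gamma=0$ holds for every Hermitian $\mathbf Z$, so
$$\mathbb E\sum_i(\mathbf w_i^*\mathbf R_{n-1}\mathbf w_i)\,\mathbf w_i\mathbf w_i^*=\frac{\mathbf R_{n-1}+(\operatorname{tr}\mathbf R_{n-1})\mathbf I}{m+1}. \tag{10}$$
This standard averaging formula also underlies the randomised measurements of Huang et al. (2020).

Exact models give $\mathbf K_n\mathbf K_n^*=\operatorname{diag}(d_i)$, and therefore
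$$\mathbf F_n=\mathbf A_{n-1}^{-1}\Big(\sum_id_i\,\mathbf w_i\mathbf w_i^*\Big)\mathbf A_{n-1}^{-*}.$$
By Lemma 2.2, $\operatorname{tr}\mathbf R_{n-1}=m$. By definition, $\mathbf A_{n-1}^{-1}\mathbf R_{n-1}\mathbf A_{n-1}^{-*}=\mathbf f$. Hence (10) shows that the conditional mean of $\mathbf F_n$ is
$$\frac{\mathbf f+m\mathbf F_{n-1}}{m+1}.$$
Iteration proves the identity for $\mathbb E\,\mathbf F_n$.

Since $\operatorname{tr}\mathbf R_n=m$, we have $\ell_n=\log\det\mathbf F_n-\log\det\mathbf f$. Also $\operatorname{tr}(\mathbf F_0\mathbf f^{-1})=\operatorname{tr}\mathbf R_0^{-1}=m+\nu$. Concavity of $\log\det$, followed by the arithmetic–geometric mean inequality, gives
$$\mathbb E\,\ell_n\le\log\det\big((1-\rho^n)\mathbf I+\rho^n\mathbf F_0\mathbf f^{-1}\big)\le m\log(1+\rho^n\nu/m).$$
Integrating over frequencies proves (4).

The eigenvalues of $\mathbf R_0$ are at most $m$, so
$$1+\nu/m\le\frac1{\lambda_{\min}(\mathbf R_0)}\le m^{m-1}e^{\ell_0}.$$
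By (1), $\ell_0$ is integrable. Dominated convergence shows that the middle expression in (4) tends to zero. Finally, $\mathcal L_n$ is nonnegative and non-increasing and its mean tends to zero, so it tends to zero almost surely. ∎

### Proof of Theorem 2.2

*Construction of the filters.* For real $t$, put
$$\beta_t(z)=\frac{z-\tanh(t/2)}{1-z\tanh(t/2)} .$$
Then $(1-\beta_t)/(1+\beta_t)=e^t(1-z)/(1+z)$. For $0<\omega<\pi$ and $x=\log\tan(\omega/2)$, the phase of $\beta_t$ is therefore $2\arctan e^{t+x}$. Its derivative in $t$ is $\operatorname{sech}(t+x)$.

Take $s=1/(2\sqrt m)$ and $J=\lceil\sqrt m\log(8\sqrt m/\eta)\rceil$, and define
$$b_1=\prod_{j=-J}^{J-1}\beta_{2js},\qquad b_2=\prod_{j=-J}^{J-1}\beta_{(2j+1)s}.$$
Their phase difference is
$$\chi=\sum_{j=-J}^{J-1}\int_{2js}^{(2j+1)s}\operatorname{sech}(t+x)\,dt .$$
Let $\tilde\chi$ be the same sum with every interval shifted to the right by $s$. The total variation of $\operatorname{sech}$ is $2$, so $|\chi-\tilde\chi|\le2s$. Its integral is $\pi$ and $\operatorname{sech}t\le2e^{-|t|}$, so
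$$0\le\pi-\chi-\tilde\chi\le4e^{|x|-2Js}.$$
If $\sin\omega\ge\eta$, then $|x|\le\log(2/\eta)$, and
$$|\chi-\pi/2|\le s+2e^{|x|-2Js}\le1/\sqrt m .$$
Negative frequencies follow by conjugation. Thus $\xi=\cos^2\chi\le1/m$ whenever $|\sin\omega|\ge\eta$. By (9), $\gamma\le0$ at these frequencies.

*Contraction.* Fix such a frequency. Write $\mathbf R=\mathbf R_{n-1}$ and $\tau_n=\operatorname{tr}\mathbf R_n^{-1}$. Exact models give
$$\tau_n=\sum_i(\mathbf w_i^*\mathbf R\mathbf w_i)(\mathbf w_i^*\mathbf R^{-1}\mathbf w_i).$$
The matrix $\mathbf R(\mathbf R^{-1})'$ is a product of two positive definite matrices and has determinant one. Its eigenvalues are positive, so its trace is at least $m$. Using (7), $\operatorname{tr}\mathbf R=m$, $\gamma\le0$ and then (8), the conditional mean of $\tau_n$ is at most
$$m\big(\alpha m\tau_{n-1}+\alpha m+\gamma m\big)=m+m^2\alpha(\tau_{n-1}-m).$$
For $m\ge4$,
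$$m^2\alpha\le\frac{m^2}{m^2+m-2}\le1-\frac1{m+5}.$$
Since $\tau_{n-1}\ge m$ and $\tau_0=m+\nu$, iteration gives
$$\mathbb E\,\tau_n-m\le\Big(1-\frac1{m+5}\Big)^n\nu .$$
Now apply $\ell_n\le m\log(\tau_n/m)$ and Jensen's inequality. At the remaining frequencies, use $\ell_n\le\ell_0$ from Lemma 2.2. Integration completes the proof. ∎

### Proof of Theorem 2.3

*The process.* Let $N=m^2$ and number the entries of an $m\times m$ matrix by $j=1,\dots,N$. Let $\boldsymbol\Pi(z)$ have entries $\Pi_j(z)=z^{2^j}/(2m)$, and define
$$\mathbf y_t=\boldsymbol\Pi(L)\mathbf y_t+\boldsymbol\varepsilon_t$$
with standard Gaussian innovations. On the closed disc, $\|\boldsymbol\Pi\|_F\le1/2$. The autoregression is therefore stable, $\boldsymbol\Sigma=\mathbf I$, and $\frac49\mathbf I\preceq\mathbf f\preceq4\mathbf I$.

Since $\mathbf f^{-1}=(\mathbf I-\boldsymbol\Pi)^*(\mathbf I-\boldsymbol\Pi)$, we have $\|\mathbf f^{-1}-\mathbf I\|_F\le5/4$, and hence $\|\mathbf f-\mathbf I\|_F\le5$. The diagonal of $\mathbf f\mathbf f^{-1}=\mathbf I$ and the Cauchy–Schwarz inequality give
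$$\nu=-\sum_{i\ne j}f_{ij}(\mathbf f^{-1})_{ji}\le\frac{25}4 .$$
The total mean squared error of a forecast with transfer function $\mathbf P$ is
$$m+\big\langle\operatorname{tr}(\mathbf P-\boldsymbol\Pi)\mathbf f(\mathbf P-\boldsymbol\Pi)^*\big\rangle\ \ge\ m+\tfrac49\big\langle\|\mathbf P-\boldsymbol\Pi\|_F^2\big\rangle. \tag{11}$$

*Counting signs.* We use the bound of Warren (1968), in the form given by Goldberg and Jerrum (1995): $N$ real polynomials of degree at most $d$ in $l\le N$ variables realise at most $(8edN/l)^l$ sign vectors in $\{-1,0,1\}^N$.

Suppose that $(q+1)\log(22DN)\le N/16$, and put $l=2q+2\le N$. Let $s_j(\omega)=1$ if $\operatorname{Im}P_j>0$, and $s_j(\omega)=-1$ otherwise. The sign of $\operatorname{Im}P_j$ is that of $\operatorname{Im}(p_j\bar p_0)$. This is a real polynomial of degree at most $2D$ in the $l$ real and imaginary parts of $z,a_1,\dots,a_q$. Thus $\mathbf s(\omega)$ takes values in a set $\mathcal S$ with
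$$|\mathcal S|\le(16eDN/l)^l\le(22DN)^l\le e^{N/8}.$$

For uniformly distributed $\omega$, the signs $\sigma_j=\operatorname{sign}\sin(2^j\omega)$ are independent and symmetric, because they are determined by distinct binary digits of $\omega/2\pi$. The maximal inequality for finitely many Rademacher sums gives
$$\Big\langle\sum_j\sigma_js_j\Big\rangle\le\Big\langle\max_{\mathbf s\in\mathcal S}\sum_j\sigma_js_j\Big\rangle\le\sqrt{2N\log|\mathcal S|}\le\frac N2 .$$
On average, therefore, at least $N/4$ indices have $s_j\ne\sigma_j$. For each of them, $|P_j-\Pi_j|\ge|\sin(2^j\omega)|/(2m)$.

On average, exactly $N/8$ indices have $|\sin(2^j\omega)|<\sin(\pi/16)$. Discarding these leaves
$$\big\langle\|\mathbf P-\boldsymbol\Pi\|_F^2\big\rangle\ge\frac N8\cdot\frac{\sin^2(\pi/16)}{4m^2}=\frac{\sin^2(\pi/16)}{32}.$$
By (11), the total mean squared error is at least $m+\sin^2(\pi/16)/72>m+1/2000$. This proves the contrapositive. ∎

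### Proof of Theorem 2.4

Fix a frequency, and condition on the training sample and the rounds before $j\ge1$. Then $\mathbf R=\mathbf R_{j-1}$ and $\ell=\ell_{j-1}$ are fixed, and $\mathbf B_j$ has its original distribution. Put $\Delta=\sum_i\psi(d_i)$.

*Second moments.* Every Hermitian $\mathbf H$ satisfies
$$\mathbb E\sum_i(\mathbf w_i^*\mathbf H\mathbf w_i)^2\ge m(\alpha-|\gamma|)\|\mathbf H\|_F^2\ge\theta\|\mathbf H\|_F^2. \tag{12}$$
The first inequality follows from (7). The second is immediate in the complex design. In the real design it follows from (9), since for $m\ge4$,
$$m(\alpha-\gamma)=\frac{\sin^2\chi}{m-1},\qquad m(\alpha+\gamma)\ge\frac{m-2}{(m-1)(m+2)}\ge\frac1{m+5}.$$

*Progress in one round.* We claim that
$$\mathbb E\big(e^{\ell-\Delta}-1\big)\le(1-\theta/16)(e^\ell-1). \tag{13}$$
This is trivial if $\mathbf R=\mathbf I$. Otherwise let $h=\min(\|\mathbf R-\mathbf I\|_F,1/2)$, and define
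$$\mathbf H=\frac{h(\mathbf R-\mathbf I)}{\|\mathbf R-\mathbf I\|_F},\qquad x_i=\mathbf w_i^*\mathbf H\mathbf w_i .$$
Then $\sum_ix_i^2\le h^2\le1/4$, and $1+x_i$ lies between $1$ and $d_i$. For $|x|\le1/2$,
$$x^2/3\le\psi(1+x)\le x^2 .$$
As $\psi$ is monotone on each side of $1$, we obtain $\Delta\ge\sum_ix_i^2/3$. Since $1-e^{-u}\ge3u/4$ for $0\le u\le1/12$,
$$1-e^{-\Delta}\ge\tfrac14\sum_ix_i^2 .$$
By (12), $\mathbb E(1-e^{-\Delta})\ge\theta h^2/4$.

We also have $h^2\ge(1-e^{-\ell})/4$. This is clear if $h=1/2$. If $h<1/2$, the upper bound on $\psi$, applied to the eigenvalues of $\mathbf R$, gives $\ell\le h^2$. Hence
$$\mathbb E\,e^{-\Delta}\le1-\frac{\theta}{16}(1-e^{-\ell}).$$
Multiplying by $e^\ell$ and subtracting one proves (13).

*Accumulation of errors.* For $0<\beta\le1$ and $x\ge0$, put
$$\varphi_\beta(x)=\log\big(1+\beta(e^x-1)\big).$$
This function is increasing with derivative at most one, and $\varphi_1(x)=x$. Let $\zeta_j=\sum_i\psi(g_i)$ in round $j$. By (3), $\ell_j=\ell-\Delta+\zeta_j$ with $\ell-\Delta\ge0$. Therefore
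$$\varphi_\beta(\ell_j)\le\varphi_\beta(\ell-\Delta)+\zeta_j .$$
Apply Jensen's inequality to the logarithm and use (13). Removing the conditioning gives
$$\mathbb E\,\varphi_\beta(\ell_j)\le\mathbb E\,\varphi_{\beta(1-\theta/16)}(\ell_{j-1})+\mathbb E\,\zeta_j .$$
Iterate downwards from $j=n$ and $\beta=1$. Equation (6) gives $\ell_0=\ell^\circ+\zeta_0$, so
$$\mathbb E\,\ell_n\le\varphi_{(1-\theta/16)^n}(\ell^\circ)+\sum_{j=0}^n\mathbb E\,\zeta_j .$$
Integration proves the stated bound, since $\langle\zeta_j\rangle=\sum_i\delta_{ji}$.

The first integrand is dominated by the integrable function $\ell^\circ$ and tends to zero wherever $\theta>0$. For the one-lag design, $\theta=\sin^2\omega/(m+5)$ is positive almost everywhere. With exact models, $\mathbb E\,\mathcal L_n\to0$, and monotonicity gives almost sure convergence. ∎
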